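\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\cH}{{\cal H}}\newcommand{\cJ}{{\cal J}}
\newcommand{\cM}{{\cal M}}\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}\newcommand{\cU}{{\cal U}}
\newcommand{\pf}{\medskip{\sc Proof.} }
\newcommand{\done}[1]{\hfill$\square$ {\scriptsize (#1)}\bigskip}

\begin{document}

\begin{center}
{\Large\bf Weak covering, pcf, and Woodin cardinals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
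\end{center}

\begin{center}
{\footnotesize {\it Mathematics Subject Classification.} 03E04, 03E45, 03E55.}
\end{center}

\begin{abstract}
\noindent{\bf Theorem \ref{main1}.} If $\alpha$ is a limit ordinal,
$2^{|\alpha|}<\aleph_\alpha$, and
$2^{|\alpha|^+}<\aleph_{|\alpha|^+}<\aleph_\alpha^{|\alpha|}$, then the bounded
subsets of $\aleph_{|\alpha|^+}$ all have an $M_n^\#$, for every $n$.

\medskip
\noindent{\bf Theorem \ref{main2}.} The same holds for the bounded subsets of a
singular cardinal $\kappa$ of uncountable cofinality if {\sf GCH} holds
stationarily often, and fails stationarily often, below $\kappa$.

\medskip
\noindent These theorems are due to Gitik, Schindler, and Shelah. We give a simpler
proof of both, which uses the statement of the weak covering theorem for the core
model but nothing from its proof. Its main step derives a covering property from
weak covering by a single comparison.
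\end{abstract}

\section{Introduction and statement of results.}

Silver \cite{silver} and Shelah \cite{shelah} found strong restrictions on the
powers of singular cardinals. Some of the patterns which their theorems leave open
require very large cardinals. Gitik and Mitchell \cite{GM} obtained a sharp for a
strong cardinal from $2^{\aleph_0}<\aleph_\omega$ and
$\aleph_\omega^{\aleph_0}>\aleph_{\omega_1}$. Under slightly stronger assumptions
Schindler \cite{Sch} reached a Woodin cardinal. Gitik, Schindler, and Shelah then
proved the following, which are Theorems 1.1 and 1.4 of \cite{GSS}.

\begin{thm}\label{main1}
Let $\alpha$ be a limit ordinal with $2^{|\alpha|}<\aleph_\alpha$, put
$\kappa=\aleph_{|\alpha|^+}$, and assume
$2^{|\alpha|^+}<\kappa<\aleph_\alpha^{|\alpha|}$. Then $M_n^\#(X)$ exists whenever
$n<\omega$ and $X$ is a bounded subset of $\kappa$.
\end{thm}

\begin{thm}\label{main2}
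Assume that $\omega<\cf(\kappa)<\kappa$ for the cardinal $\kappa$, and that both
$\{\alpha<\kappa \mid 2^\alpha=\alpha^+\}$ and its complement are stationary in
$\kappa$. Then $M_n^\#(X)$ exists whenever $n<\omega$ and $X$ is a bounded subset
of $\kappa$.
\end{thm}

The proof in \cite{GSS} reopens the covering argument of \cite{MSS} and \cite{MS}
three times: twice to build a stable core model of height $\kappa$, and once to
dominate characteristic functions of hulls. It therefore has to deal with
protomice, Dodd parameters, special phalanxes, and the hull and definability
properties. For Theorem \ref{main2} it also uses smooth pcf generators and
Shelah's comparison of ${\rm pp}(\alpha)$ with $2^\alpha$. None of these is needed
below, and no result of \cite{GSS} is used.

Throughout, $\kappa$ is a singular cardinal, $\delta=\cf(\kappa)>\omega$, and
$2^\delta<\kappa$. This is the situation in both theorems; in the second, $\kappa$
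is a strong limit. We fix an increasing continuous sequence
$(\kappa_j \mid j<\delta)$ of singular cardinals above $2^\delta$ which is cofinal
in $\kappa$.

\begin{defn}
A transitive set $W$ {\em covers} if for every stationary $S\subseteq\delta$ and
every $g\in\prod_{j\in S}\kappa_j^+$ there are a stationary $S^*\subseteq S$ and a
cardinal $\rho<\kappa$ with the following property. For each $i<\delta$ there is
$s\in W$, $s\colon\kappa_i\to[\kappa_i]^{\le\rho}$, such that
$g(j)\in s(\kappa_j)$ for all $j\in S^*\cap i$.
\end{defn}

\begin{thm}\label{cover}
If $M_n^\#(X)$ fails to exist for some $n$ and some bounded $X\subseteq\kappa$,
then some premouse of height $\kappa$, built over a bounded subset of $\kappa$,
covers.
\end{thm}

Section 2 shows by counting that this conclusion contradicts the hypotheses of
Theorems \ref{main1} and \ref{main2}. The heart of the paper is Theorem
\ref{heart}, which says that an iterable $W$ with weak covering and without Woodin
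cardinals covers. We take a hull of $W$ in which the $\kappa_j^+$ all get
cofinality $\delta^+$, and compare it with a larger hull. The smaller hull is
allowed to move, and no mouse from the comparison is lifted back to $W$. There are
three outcomes. In two of them covering follows by computing a cofinality. In the
third, weak covering forces the use of an extender with small critical point, and
this extender is too strong for the sets witnessing that the $\kappa_j$ are not
Woodin. The stable core model is obtained from local definability by a
L\"owenheim--Skolem argument.

Several ingredients are borrowed. The induction on $n$ is Woodin's core model
induction, as in \cite{FMS} and \cite{GSS}. The use of localization in Lemma
\ref{pcf1}, and of Fodor's lemma to avoid overlapping extenders, follows
\cite{Sch} and \cite{GSS}. Lemma \ref{pcf2} is a variant of Silver's argument.
Mitchell \cite{Mi} compared a hull with an arbitrary iterable model without the
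induction of \cite{MSS}, and Adolf \cite{Ad} used weak covering to compute
cofinalities in a hull. Lemma \ref{top} combines interpolation, as in \cite{JSSS},
with $\cQ$-structure reflection. Lemma \ref{phalanx} is the opening of the
solidity proof of \cite{FSIT}, and the strength computation in the third outcome
is that of the zipper lemma of \cite{MaSt}. Lemma \ref{local} is Jensen's covering
argument in a simple setting (cf.~\cite{SW}).

\section{Some cardinal arithmetic.}

In this section $W$ is a premouse of height $\kappa$ over a bounded subset of
$\kappa$. We use only that $|W|=\kappa$ and that, for large $i$, $W$ contains at
most $\kappa_i^+$ functions from $\kappa_i$ to $\wp(\kappa_i)$.

We quote three theorems of Shelah (cf.~\cite[\S\S3, 5, 6]{AM}). Let $\mu$ be
singular, let ${\sf a}$ be the set of regular cardinals in $(\nu,\mu)$, and assume
$|{\sf a}|\le\nu<\mu$. Then $\max\pcf({\sf a})=\cf([\mu]^\nu,\subseteq)$, and
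$\pcf({\sf a})$ is an interval of regular cardinals. Moreover (localization), if
${\sf b}\subseteq\pcf({\sf a})$ and $|{\sf b}|<\min({\sf b})$, then each element
of $\pcf({\sf b})$ lies in $\pcf({\sf b}')$ for some ${\sf b}'\subseteq{\sf b}$ of
size at most $|{\sf a}|$.

\begin{lemma}\label{pcf1}
Under the hypothesis of Theorem \ref{main1}, $W$ does not cover.
\end{lemma}

\pf Here $\delta=|\alpha|^+$. Let ${\sf a}$ be the set of regular cardinals in
$(|\alpha|,\aleph_\alpha)$. As
$\aleph_\alpha^{|\alpha|}=2^{|\alpha|}\cdot\cf([\aleph_\alpha]^{|\alpha|},\subseteq)$,
we have $\max\pcf({\sf a})>\kappa$. So $\kappa_j^+\in\pcf({\sf a})$ for all $j$.
Call a bounded $B\subseteq\delta$ {\em large} if $\prod_{j\in B}\kappa_j^+$ has
cofinality greater than $\kappa$. If $S\subseteq\delta$ is unbounded, then
$\pcf(\{\kappa_j^+\mid j\in S\})$ has an element above $\kappa$, so by
localization $S$ has a large subset.

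For a function $s\in W$ let $f_s(j)=\sup(s(\kappa_j)\cap\kappa_j^+)$ if this is
defined and less than $\kappa_j^+$, and let $f_s(j)=0$ otherwise. For each large
$B$ pick $g_B\in\prod_{j\in B}\kappa_j^+$ which is not pointwise below any $f_s$.
Put $g(j)=\sup\{g_B(j)\mid j\in B\}$. Then $g(j)<\kappa_j^+$, since
$2^\delta<\kappa_0$.

Suppose that $S^*$ and $\rho$ work for $g$. Take a large $B\subseteq S^*$ with
$\kappa_{\min B}>\rho$, and let $s$ work for some $i>\sup B$. Then
$g_B\le g\le f_s$ on $B$, a contradiction. \done{Lemma \ref{pcf1}}

\begin{lemma}\label{pcf2}
Under the hypothesis of Theorem \ref{main2}, $W$ does not cover.
\end{lemma}

\pf Let $S=\{j\mid 2^{\kappa_j}=\kappa_j^+\}$, and let $T$ be the set of
sufficiently large $i\notin S$ such that $\kappa_i$ is a strong limit. Both sets
are stationary. For $j\in S$ fix a bijection
$\varphi_j\colon\kappa_j^+\to\wp(\delta\times\kappa_j)$.

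Let $i\in T$. Consider the $t\in\prod_{j\in B}\kappa_j^+$, where
$B\subseteq S\cap i$, for which there are $\rho<\kappa_i$ and
$s\colon\kappa_i\to[\kappa_i]^{\le\rho}$ in $W$ with $t(j)\in s(\kappa_j)$ for all
$j\in B$. There are at most $\kappa_i^+$ such $t$, as $\rho^\delta<\kappa_i$. So
we may pick $A_i\subseteq\kappa_i$ which differs from
$$\{\xi\mid (i,\xi)\in\varphi_j(t(j))\text{ for some }j\in B\}$$
for each of them. Define $g$ on $S$ by
$\varphi_j(g(j))=\{(i,\xi)\mid i\in T,\ \xi\in A_i\cap\kappa_j\}$.

Suppose that $S^*$ and $\rho$ work for $g$. Let $i\in T$ be a limit point of $S^*$
with $\kappa_i>\rho$. Then $t=g\restriction(S^*\cap i)$ was considered, and the
displayed set is $A_i$. This is a contradiction. \done{Lemma \ref{pcf2}}

\section{Some inner model theory.}

We use Mitchell--Steel premice and their basic theory as presented in
\cite{outline}. We write $\cM|\gamma$ for the passive initial segment of height
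$\gamma$. A {\em mouse} is a countably iterable premouse: each countable premouse
embedding into it is $(\omega_1,\omega_1+1)$-iterable, at the relevant degree.
Thus $M_n^\#(X)$ exists if and only if some $X$-mouse is not $n$-small. As usual,
an $(m+1)$-hull of a premouse is formed with $r\Sigma_{m+1}$ Skolem terms.
Cofinalities without a superscript are computed in $V$.

\medskip
{\em Throughout this section we assume that $M_n^\#(Y)$ exists for all bounded
$Y\subseteq\kappa$, and we fix a bounded $X\subseteq\kappa$ such that
$M_{n+1}^\#(X)$ does not exist.} In particular, all $X$-mice are tame.

\medskip
This is all that we need to know about the core model.

\begin{fact}\label{K}
The following is provable in {\sf ZFC}. Suppose that $M_n^\#(Y)$ exists for all
sets of ordinals $Y$, but $M_{n+1}^\#(X)$ does not. Then there is a proper class
$X$-premouse $K(X)$ such that, with $\nu=|\sup X|+\aleph_0$:
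\begin{enumerate}
\item[(a)] $K(X)$ has no Woodin cardinals, and its initial segments are mice.
\item[(b)] $\cf(\beta^{+K(X)})\ge|\beta|$ for all $K(X)$-cardinals
$\beta\ge\nu^{++}$.
\item[(c)] For successor cardinals $\gamma>\nu$, $K(X)|\gamma=\Phi(H_\gamma,X)$.
Here $\Phi$ is a fixed operation which is absolute for transitive models of
${\sf ZFC}^-$.
\end{enumerate}
\end{fact}

For $n=0$ this is \cite[Theorem 1.1]{JS}, relativized to $X$. Clause (c) combines
generic absoluteness with the definability of $K(X)|\omega_1$ over
$J_{\omega_1}({\mathbb R})$ after the predecessor of $\gamma$ is collapsed
(cf.~also \cite[Lemma 3.1.1]{SS}). For $n>0$ it is the standard relativization to
universes closed under $M_n^\#$ (cf.~\cite{CMMWC}, \cite[\S2]{FMS}). The older
form of the theory (\cite{CMIP}, \cite{CMMWC}, \cite{MS}), which is the one used
in \cite{GSS}, asks for a weakly amenable measure on the ordinals. It would serve
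equally well, as the models to which we apply Fact \ref{K} carry such a measure.

Let $\zeta$ be a limit cardinal of a premouse $\cM$, and let $A\subseteq\zeta$,
$A\in\cM$. For cardinals $\mu<\gamma<\zeta$ of $\cM$, say that $\mu$ is
{\em $A$-strong up to $\gamma$} if some total extender $F$ on the sequence of
$\cM|\zeta$ has $\crit(F)=\mu$, $\nu(F)\ge\gamma$, and
$i_F(A\cap\mu)\cap\gamma=A\cap\gamma$. Call $A$ a {\em witness} for $\zeta$ if for
each $\rho<\zeta$ there is a cardinal $\gamma\in(\rho,\zeta)$ such that no
$\mu<\rho$ is $A$-strong up to $\gamma$. Then $\zeta$ has a witness in $\cM$ if
and only if it is not Woodin in $\cM$. (If $\zeta$ is singular in $\cM$, take a
cofinal $A$ whose order type is less than $\min A$.) Let $A_\zeta^\cM$ be the
least witness.

Two elementary remarks will be used repeatedly. First, the $\Sigma_1$ Skolem
function of a reduct of a premouse $\cQ$, with a fixed parameter, is the union of
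an increasing chain of functions which are elements of $\cQ$. We call this a
{\em Skolem chain}. Second:
\begin{itemize}
\item[$(\dagger)$] Let $\zeta$ be a cardinal of $\cM$. If $\wp(\zeta)\cap\cM$ is
the union of an increasing chain of length $\Theta$, each member of which is
contained in a set of size $\zeta$ in $\cM$, then
$\cf(\Theta)=\cf(\zeta^{+\cM})$.
\end{itemize}
Indeed, the members of the chain are bounded in the order of construction, which
gives a monotone cofinal map from $\Theta$ to $\zeta^{+\cM}$.

Our first lemma extends a hull of $W$ to something which can be iterated.

\begin{lemma}\label{top}
Let $\bar W\in H_\kappa$ be an $X$-premouse of height $\Omega$, where
$\cf(\Omega)>\omega$. Suppose that $\bar W$ has no largest cardinal and no Woodin
cardinals, and that its proper initial segments are mice. Then there are a mouse
$\cM\trianglerighteq\bar W$ in $H_\kappa$ and $m<\omega$ such that:
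\begin{enumerate}
\item[(a)] $\cM$ adds no bounded subsets of $\Omega$ to $\bar W$,
$\rho_{m+1}(\cM)\le\Omega\le\rho_m(\cM)$, and $\cM$ is sound above $\Omega$.
\item[(b)] $\cM$ has a strategy, guided by $\cQ$-structures, for $m$-maximal
normal trees of length less than $\kappa$.
\end{enumerate}
\end{lemma}

\pf Regard $M_n^\#(\bar W)$ as an end extension of $\bar W$. Let $(\cM,m)$ be
lexicographically least such that
$\bar W\trianglelefteq\cM\trianglelefteq M_n^\#(\bar W)$ and one of the following
holds:
\begin{enumerate}
\item[(i)] $\cM$ contains a witness for $\Omega$;
\item[(ii)] $\Omega$ is $r\Sigma_{m+1}$-singular over $\cM$;
\item[(iii)] $\rho_{m+1}(\cM)<\Omega$;
\item[(iv)] $\cM=M_n^\#(\bar W)$.
\end{enumerate}
By minimality $\cM$ is an $X$-premouse satisfying (a), and $\Omega$ is
$r\Sigma_m$-regular over $\cM$.

\medskip
{\bf Claim.} Let $\gamma$ be a limit cardinal of $\bar W$. Let
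$\cS\trianglerighteq\bar W|\gamma$ be sound above $\gamma$, with
$\rho_{m+1}(\cS)\le\gamma\le\rho_m(\cS)$. Suppose that some weak $m$-embedding
$\cS\to\cM$ is the identity on $\gamma$ and sends $\gamma$ to $\Omega$. Then
$\cS\triangleleft\bar W$.

\pf Let $\cQ$ be the least level of $\bar W$ containing a witness for $\gamma$. It
projects to $\gamma$, and by tameness $\gamma$ is a strong cutpoint of it. So
$\cS$ and $\cQ$ are sound mice over $\bar W|\gamma$ which project to $\gamma$, and
one is an initial segment of the other. If $\cQ\triangleleft\cS$, then a proper
initial segment of $\cM$ would contain a witness for $\Omega$. Hence
$\cS\trianglelefteq\cQ$. \done{Claim}

Let $\sigma\colon\cM'\to\cM$ be elementary, with $\cM'$ countable and
$\sigma(\Omega')=\Omega$. Put $\gamma=\sup\sigma[\Omega']<\Omega$. Let $\cS$ be
the $m$-ultrapower of $\cM'$ by the extender of length $\gamma$ derived from
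$\sigma$. As $\Omega'$ is $r\Sigma_m$-regular, the ultrapower map sends it to
$\gamma$. By the interpolation lemma (\cite[\S3.6]{Ze}), $\cS$ is as in the Claim.
(It is a premouse because the top extender of $\cM'$, if any, has its critical
point above $\Omega'$.) So $\cM'$ embeds into a level of $\bar W$. Thus $\cM$ is a
mouse. This rules out (iv), for in that case $\Omega$ is Woodin in $\cM$ and $\cM$
is not $(n+1)$-small.

Next, (iii) implies (ii). Let $p=p_{m+1}(\cM)$. If (ii) fails, then as
$\cf(\Omega)>\omega$ there are arbitrarily large limit cardinals $\gamma<\Omega$
with $\Hull^\cM_{m+1}(\gamma\cup p)\cap\Omega=\gamma$. For large $\gamma$ the
Claim applies to the collapse of this hull. So the theory of the hull is in
$\bar W$, and (iii) fails.

Hence (i) or (ii) holds. Every Woodin cardinal of $\cM$ is now at least $\Omega$
and is $r\Sigma_{m+1}$-singular over $\cM$: use (ii) for $\Omega$, and (a) for
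larger ones. The same goes for the height of $\cM$ if there is no largest
cardinal. So every cofinal wellfounded branch $b$ of a normal tree $\cT$ has a
$\cQ$-structure. Here $\cM_b^\cT$ itself counts as the $\cQ$-structure if $b$ does
not drop and $\delta(\cT)$ is the image of one of these ordinals.

The $\cQ$-structure determines $b$, also in this last case. A hull
$\Hull_{m+1}(\xi\cup q)$ with $\xi<\delta(\cT)$ is then cofinal in $\delta(\cT)$.
A second branch with the same model would put this hull into the ranges of tails
of both branch embeddings, contrary to the zipper lemma
(\cite[6.10--6.14]{outline}).

Now (b) follows by the usual reflection. Given $\cT$ of limit length, collapse it
in a countable hull to $\cT'$, and let $b$ be the branch chosen by a strategy for
the collapse of $\cM$. As $M_{n+1}^\#(X)$ does not exist, the $\cQ$-structure of
$b$ is an initial segment of $M_n^\#(\cM(\cT'))$, which belongs to the collapsed
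hull. By uniqueness, absoluteness, and the homogeneity of the collapse forcing, so
does $b$. Its image is the required branch of $\cT$. \done{Lemma \ref{top}}

\begin{lemma}\label{phalanx}
Let $\cM$ be as in Lemma \ref{top}, and let $\lambda<\Omega$ be a limit cardinal
of $\cM$. Let $\sigma\colon\cH\to\cM$ be elementary and the identity on
$\lambda+1$. Compare the phalanx $((\cM,\cH),\lambda)$ with $\cM$. Then the main
branch on the phalanx side starts at $\cH$ and does not drop, and its last model
is an initial segment of the last model on the other side.
\end{lemma}

\pf Let $\cT$ and $\cU$ be the two trees, with last models $\cH^*$ and $\cP^*$.
The branches of $\cT$ are chosen by copying it via $({\rm id},\sigma)$ to a tree
$\cT^*$ on $\cM$. Let $\sigma^*$ be the last copy map. Both $\cT^*$ and $\cU$ are
guided by $\cQ$-structures. So, after passing to a countable hull, we may assume
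that they follow a strategy with the weak Dodd--Jensen property
(\cite[\S4.3]{outline}).

Suppose that the main branch of $\cT$ drops, or that $\cP^*\triangleleft\cH^*$.
Then the main branch of $\cU$ does not drop and $\cP^*\trianglelefteq\cH^*$, so
$\sigma^*\circ i^\cU$ contradicts the Dodd--Jensen property for $\cT^*$. Hence
$i^\cT$ exists and $\cH^*\trianglelefteq\cP^*$.

Suppose that the domain of $i^\cT$ is $\cM$. The Dodd--Jensen property for $\cU$
shows that $\cH^*=\cP^*$, that $i^\cU$ exists, and that $i^\cU\le i^\cT$
lexicographically. For $\cT^*$ it gives
$\sigma^*\circ i^\cT\le\sigma^*\circ i^\cU$. So $i^\cT=i^\cU$, and the first
extenders on the two branches are compatible. This cannot happen in a comparison.
\done{Lemma \ref{phalanx}}

Say that an extender $E$ {\em overlaps} $\zeta$ if $\crit(E)<\zeta<\nu(E)$. If
$e\colon\cR\to\cP$ is a branch embedding and no extender on the branch overlaps
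$\zeta$, let $e_\zeta\colon\cR\to\cP_\zeta$ be the part of $e$ given by the
extenders with critical point below $\zeta$. Its generators are below $\zeta$. The
rest of $e$ is the identity on $\zeta$, so $\cP_\zeta$ and $\cP$ agree below their
common successor of $\zeta$.

\begin{lemma}\label{branch}
Let $e\colon\cR\to\cP$ be the embedding, of degree $m$, along a branch without
drops. Let $\zeta$ be a limit cardinal of $\cP$, let $\eta$ be least with
$e(\eta)\ge\zeta$, and assume $\eta^{+\cR}<\rho_m(\cR)$. Suppose that no extender
on the branch overlaps $\zeta$; this is automatic if $\sup e[\eta]=\zeta$. Then:
\begin{enumerate}
\item[(a)] Each subset of $\zeta$ in $\cP$ is $e(f)(a)\cap\zeta$ for some
$f\in\cR|\eta^{+\cR}$ and $a\in\zeta^{<\omega}$.
\item[(b)] $\cf(\zeta^{+\cP})=\cf(\eta^{+\cR})$.
\item[(c)] If $\sup e[\eta]=\zeta<e_\zeta(\eta)$, then some extender $E$ of
$e_\zeta$ is applied to a model in which the image of $\eta$ is singular of
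cofinality $\crit(E)$, and $\cf^\cP(\zeta)=\crit(E)$.
\end{enumerate}
\end{lemma}

\pf Suppose that $\sup e[\eta]=\zeta$, and let $E$ be used on the branch. If
$\crit(E)$ is at most the current image of some $\xi<\eta$, then
$\nu(E)\le e(\xi)<\zeta$. Otherwise none of these images moves again, and
$\zeta\le\crit(E)$. So $E$ does not overlap $\zeta$.

(a) The set is $e_\zeta(f)(a)$ for some $f$ and some $a\in\zeta^{<\omega}$. As
$e_\zeta(\eta)\ge\zeta$, we may restrict $f$ to $\eta^{<\omega}$ and intersect its
values with $\eta$.

(b) Note that $\eta$ is a cardinal of $\cR$. For $\beta<\eta^{+\cR}$ let $z\in\cR$
map $\eta$ onto $\cR|\beta$. As $e[\eta]\subseteq\zeta$, the sets obtained in (a)
from functions $f\in\cR|\beta$ are among the $e(z)(\xi)(a)\cap\zeta$ with
$\xi<\zeta$ and $a\in\zeta^{<\omega}$. Now apply $(\dagger)$.

(c) Let $E$ be the first extender whose ultrapower map is discontinuous at the
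current image $\eta'$ of $\eta$. Then $\eta'$ has cofinality $\crit(E)$ in the
current model, and so has $\sup i_E[\eta']$ in the next one. Later critical points
are larger. So the later maps are continuous at this ordinal, preserve its
cofinality, and send it to $\zeta$. Finally $\eta'\ne\crit(E)$, since otherwise
$\zeta=\crit(E)$. \done{Lemma \ref{branch}}

\begin{thm}\label{heart}
Let $W$ be an $X$-premouse of height $\kappa$ with no Woodin cardinals, all of
whose proper initial segments are mice. Suppose that $\cf(\beta^{+W})\ge|\beta|$
for all sufficiently large cardinals $\beta$ of $W$. Then $W$ covers.
\end{thm}

\pf Fix $S$ and $g$. We may assume that the $j\in S$ are limit ordinals, so large
that $\kappa_j^{+W}=\kappa_j^+$. Let $y_j$ be the $g(j)$-th subset of $\kappa_j$
in $W$. It suffices to find a stationary $S^*\subseteq S$ and $r<\delta$ such
that, for unboundedly many $i<\delta$, some ${\cal F}\in W$ of size at most
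$\kappa_r$ satisfies
\begin{equation}\label{goal}
y_j\in\{z\cap\kappa_j\mid z\in{\cal F}\}\quad\text{for all }j\in S^*\cap i.
\end{equation}
For then we may let $s(\xi)$ be the set of positions of the $z\cap\xi$,
$z\in{\cal F}$, among the subsets of $\xi$ in $W$.

\medskip
{\em Step 1: choosing $\lambda$.} By Fodor's lemma we may assume that the
$\kappa_j$, $j\in S$, are either all regular in $W$, or have $W$-cofinalities
bounded below $\kappa$.

For $r<\delta$ and a limit cardinal $\zeta>\kappa_r$ of $W$, let
$t_r(\zeta)<\zeta$ be the least $W$-cardinal $\gamma>\kappa_r$ such that no
$\mu<\kappa_r$ is $A^W_\zeta$-strong up to $\gamma$. If $\cf^W(\zeta)>\omega$,
then in $W$ the regressive function $t_r$ is bounded below $\zeta$ on a stationary
subset of $\zeta$. So Fodor's lemma in $V$ gives a stationary $S_r\subseteq S$ and
$\gamma_r<\kappa$ such that, for $j\in S_r$, $W$ satisfies
\begin{equation}\label{weak}
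\begin{array}{l}
t_r(\kappa_j)\le\gamma_r,\text{ and if }\cf(\kappa_j)>\omega,\text{ then}\\
\{\zeta<\kappa_j\mid t_r(\zeta)\le\gamma_r\}\text{ is stationary in }\kappa_j.
\end{array}
\end{equation}
Pick a limit ordinal $i_0<\delta$ such that $\lambda=\kappa_{i_0}$ exceeds
$\gamma_r$ for all $r<i_0$. We take $\lambda$ above $\sup X$, above the bound on
the $W$-cofinalities if there is one, and so large that weak covering holds from
$\lambda$ on. As $\lambda$ is singular, all successor cardinals of $W$ above
$\lambda$ have cofinality greater than $\lambda$. From now on $j>i_0$.

\medskip
{\em Step 2: two hulls.} Let $\chi$ be large. Take the union of an $\in$-chain of
length $\lambda^+$ of elementary submodels of $H_\chi$, each of size $\lambda$ and
containing $\lambda+1$ and all the objects above. Let $\bar W$ be the image of $W$
under the collapse. Its height $\Omega$ has cofinality $\delta$. Let
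$\cM\trianglerighteq\bar W$ and $m$ be given by Lemma \ref{top}. Then
\begin{equation}\label{cofM}
\cf(\eta^{+\cM})=\lambda^+\quad\text{for all $\cM$-cardinals }
\eta\in[\lambda,\Omega).
\end{equation}
Now take an increasing chain of length $\delta^+$ of elementary submodels of
$\cM$ of size $\lambda$. They are to contain $\lambda+1$ and the preimages of all
$\kappa_j$ and $y_j$. Each is also to contain the supremum of the earlier ones
below the preimage of each $\kappa_j^+$, which is possible by (\ref{cofM}). Let
$\cH$ be the collapse of the union, and let $\bar\kappa_j$ and $\bar y_j$
correspond in $\cH$ to $\kappa_j$ and $y_j$. Then
$\cf(\bar\kappa_j^{+\cH})=\delta^+$. Let $\pi$ be the composed map from
$\cH|\sup_j\bar\kappa_j$ to $W$.

\medskip
{\em Step 3: the comparison.} Apply Lemma \ref{phalanx}, and let
$k\colon\cH\to\cH^*$ be the branch embedding on the phalanx side. All critical
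points on this branch are at least $\lambda$. All extenders used in the comparison
have length greater than $\lambda$. Put
$$\zeta_j=\sup k[\bar\kappa_j],\qquad \zeta_\delta=\sup_{j<\delta}\zeta_j,\qquad
\cN=\cH^*|\zeta_\delta,\qquad k_j=k_{\zeta_j}.$$
The $\zeta_j$ form a continuous sequence of limit cardinals of $\cN$. By Lemma
\ref{branch}(b),
\begin{equation}\label{cofN}
\cf(\zeta_j^{+\cN})=\delta^+.
\end{equation}
If $j\in S$, then in $\cH$ the cardinal $\bar\kappa_j$ is regular or has
cofinality less than $\lambda$. So $k_j(\bar\kappa_j)=\zeta_j$ by Lemma
\ref{branch}(c). By elementarity, $\zeta_j$ is regular or of cofinality less than
$\lambda$ in $\cN$. Likewise, if $r<i_0$ and $j\in S_r$, then (\ref{weak}) holds
of $\zeta_j$ in $\cN$, with the same $\kappa_r$ and $\gamma_r$. For $j\in S$ put
$x_j=k_j(\bar y_j)\subseteq\zeta_j$.

\medskip
{\bf Claim.} There are a function $h$ on $\zeta_\delta^{<\omega}$ and a club
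$C\subseteq\delta$ such that
$(h(a)\cap\zeta_i\mid a\in\zeta_i^{<\omega})\in\cN$ for all $i<\delta$, and for
each $j\in S\cap C$ we have $x_j=h(a)\cap\zeta_j$ for some
$a\in\zeta_j^{<\omega}$.

\pf Let $\cP$ be the first model on the $\cM$-side with $\cN\trianglelefteq\cP$,
and let $b$ be the branch leading to it. The extenders on $b$ have length less
than $\zeta_\delta$, and their intervals $[\crit(E),\nu(E))$ are pairwise
disjoint. By Fodor's lemma there is thus a club $C$ such that none of them
overlaps any $\zeta_j$, $j\in C$. Let $e\colon\cR\to\cP$ be the embedding along
$b$ from the last drop on, with $\cR=\cM$ if there is no drop, and let $d$ be its
degree. For large $j\in C$ write $e_j\colon\cR\to\cP_j$ for $e_{\zeta_j}$.

\medskip
{\em Case 1.} $b$ drops, or $\sup e[\Omega]<\zeta_\delta$, or some $\cQ$ with
$\cN\trianglelefteq\cQ\triangleleft\cP$ projects below $\zeta_\delta$.

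\medskip
Let $(\cQ,l)$ be the lexicographically least pair below $(\cP,d)$ with
$\cN\trianglelefteq\cQ$ and $\rho_{l+1}(\cQ)<\zeta_\delta$. If there is none, let
$(\cQ,l)=(\cP,d)$. Let ${\mathfrak A}$ be the $l$-th reduct of $\cQ$. Then
$\cN\subseteq{\mathfrak A}$, and all bounded subsets of $\zeta_\delta$ in $\cQ$
are in $\cN$. There is a parameter $q$ such that, for large $j\in C$, each
$x\in\wp(\zeta_j)\cap\cN$ is $z\cap\zeta_j$ for some $z$ in the $\Sigma_1$ hull of
$\zeta_j\cup\{q\}$ in ${\mathfrak A}$. Let us check this.

If $(\cQ,l)\ne(\cP,d)$, then $\cQ$ is $(l+1)$-sound and the hull is all of
${\mathfrak A}$. Otherwise, by the case hypothesis,
$\cR=\Hull_{d+1}^\cR(\rho\cup p)$ for some finite $p$ and some $\rho$ with
$\sup e[\rho]<\zeta_\delta$. Hence
$\cP_j=\Hull^{\cP_j}_{d+1}(\zeta_j\cup e_j(p))$ for large $j\in C$. Let $z$ be the
image of $x$ under the map $\cP_j\to\cP$. It lies in ${\mathfrak A}$, because this
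map is either the identity or has its critical point in
$[\zeta_j,\rho_d(\cP_j))$.

Let $(h_\beta\mid\beta<\Theta)$ be a Skolem chain for ${\mathfrak A}$ and $q$. By
$(\dagger)$ and (\ref{cofN}), $\cf(\Theta)=\delta^+$. There are only $\delta$ sets
$x_j$, so a single $h_\beta$ serves as $h$, on a tail of $C$.

\medskip
In the remaining cases $e\colon\cM\to\cP$, and $\cP$ adds no bounded subsets of
$\zeta_\delta$ to $\cN$. Let $\eta_j<\Omega$ be least with $e(\eta_j)\ge\zeta_j$.
By Lemma \ref{branch}(b) and (\ref{cofN}), $\cf(\eta_j^{+\cM})=\delta^+$ for
$j\in C$.

\medskip
{\em Case 2.} Case 1 fails, and $\eta_j$ is eventually constant, with value
$\eta$.

\medskip
By Lemma \ref{branch}(a), for large $j\in S\cap C$ we have
$x_j=e(f_j)(a_j)\cap\zeta_j$ with $f_j\in\cM|\eta^{+\cM}$ and
$a_j\in\zeta_j^{<\omega}$. As $\cf(\eta^{+\cM})>\delta$, all the $f_j$ are in the
range of one function $z\in\cM$ with domain $\eta$. Since
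$e[\eta]\subseteq\zeta_j$, we may put $h(\xi^\frown a)=e(z)(\xi)(a)$.

\medskip
{\em Case 3.} Otherwise.

\medskip
We derive a contradiction. Shrinking $C$, we have $\sup e[\eta_j]=\zeta_j$ for
$j\in C$. By (\ref{cofM}), $\eta_j<\lambda<\zeta_j$. So the first extender $E$ on
$b$ has a critical point $\mu<\lambda$, while $\nu(E)\ge\lambda$. All later
critical points on $b$ are at least $\lambda$. Pick $r<i_0$ with $\mu<\kappa_r$,
and then pick $j\in S_r\cap C$.

Let $\zeta\in(\lambda,\zeta_j]$ be a limit cardinal of $\cN$ which lies in
$\ran(e_j)$. Then $A=A_\zeta^\cN$ lies in $\ran(e_j)$ too, and therefore
$$i_E(A\cap\mu)\cap\lambda=e_j(A\cap\mu)\cap\lambda=A\cap\lambda.$$
By the initial segment condition, $E\restriction\gamma$ is on the $\cN$-sequence
for every $\cN$-cardinal $\gamma\in(\kappa_r,\lambda)$. So $\mu$ is $A$-strong up
to every such $\gamma$. We have shown that
\begin{equation}\label{strong}
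t_r^\cN(\zeta)>\gamma_r\quad\text{for all limit cardinals }
\zeta\in(\lambda,\zeta_j]\cap\ran(e_j).
\end{equation}
By the first half of (\ref{weak}), $\zeta_j\notin\ran(e_j)$. So by Lemma
\ref{branch}(c), $\cf^\cN(\zeta_j)$ is the critical point of an extender of $e_j$.
In particular $\zeta_j$ is singular in $\cN$, so this cofinality is less than
$\lambda$. The extender must then be $E$, and
$\cf^\cM(\eta_j)=\cf^\cN(\zeta_j)=\mu$.

Let $c\in\cM$ be a club in $\eta_j$ of order type $\mu$. Then $e_j[c]$ is an
initial segment of $e_j(c)$. So it is a club in $\zeta_j$ which belongs to $\cN$
and is contained in $\ran(e_j)$. Now (\ref{strong}) contradicts the second half of
(\ref{weak}). \done{Claim}

{\em Step 4: returning to $W$.} For $j\in S\cap C$ pick $a_j\in\zeta_j^{<\omega}$
with $x_j=h(a_j)\cap\zeta_j$. View sets of ordinals as sets of pairs, and write
$(B)_a$ for the section of $B$ at $a$. By Lemma \ref{branch}(a), for each $i>i_0$
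there are $f_i\in\cH|\bar\kappa_i^{+\cH}$ and $c_i\in\zeta_i^{<\omega}$ with
$$h(a)\cap\zeta_i=(k(f_i)(c_i))_a\cap\zeta_i\quad\text{for all }
a\in\zeta_i^{<\omega}.$$
By Fodor's lemma there are $r>i_0$, a stationary
$S^*\subseteq(S\cap C)\setminus(r+1)$, and an unbounded $I\subseteq\delta$ such
that $a_j,c_i\in\zeta_r^{<\omega}$ for all $j\in S^*$ and $i\in I$.

Let $i\in I$ and $j\in S^*\cap i$. The part of $k$ after $k_j$ is the identity on
$\zeta_j=k_j(\bar\kappa_j)$, so
$$k_j(\bar y_j)=(k_j(f_i)(c_i))_{a_j}\cap k_j(\bar\kappa_j).$$
As $\zeta_r\le k_j(\bar\kappa_r)$, elementarity gives
$\bar y_j=(f_i(c))_a\cap\bar\kappa_j$ for some $c,a\in\bar\kappa_r^{<\omega}$.
Hence ${\cal F}=\pi(\{(f_i(c))_a\mid c,a\in\bar\kappa_r^{<\omega}\})$ satisfies
(\ref{goal}). \done{Theorem \ref{heart}}

It remains to find $W$. We shall apply Fact \ref{K} inside the minimal models
closed under $M_n^\#$. For a bounded $A\subseteq\kappa$, let $\cJ_0$ be the
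trivial $A$-premouse, let $\cJ_{\xi+1}=M_n^\#(\cJ_\xi)$, and take unions at
limits. Put $L^n[A]=\cJ_\kappa$. These are the usual lower part models of the core
model induction (cf.~\cite[\S2]{FMS}, \cite{SW}). The hierarchy has condensation,
because collapsing an elementary hull preserves the operation $M_n^\#$: a hull
which collapses $A$ to $\bar A$ collapses the $\cJ_\xi$ to the corresponding
levels over $\bar A$. Moreover $L^n[A]$ is an $A$-premouse, and $L^n[A]|\tau$ is
closed under $M_n^\#$ whenever $\tau>\sup A$ is inaccessible in $L^n[A]$.

\begin{lemma}\label{local}
If $L^n[A]$ does not cover, then some $\tau>\sup A$ is inaccessible in $L^n[A]$
and carries a weakly amenable normal $L^n[A]$-ultrafilter.
\end{lemma}

\pf Let $S$, $g$ be a counterexample to covering, and let $\lambda<\kappa$ be a
cardinal above $\sup A$ and $\delta^+$. Take the union of an $\in$-chain of length
$\delta^+$ of elementary submodels of $H_\chi$ of size $\lambda$, containing
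$\lambda+1$ and these objects. Let $\pi$ invert its collapse, and let
$\pi(\bar\kappa)=\kappa$. By condensation, $\pi^{-1}(L^n[A])=L^n[A]|\bar\kappa$.
If $\bar\kappa$ is a cardinal of $L^n[A]$, then $\tau=\crit(\pi)$ and the
ultrafilter derived from $\pi$ are as required.

Otherwise let $(\cQ,l)$ be least with
$L^n[A]|\bar\kappa\trianglelefteq\cQ\triangleleft L^n[A]$ and
$\rho=\rho_{l+1}(\cQ)<\bar\kappa$. By soundness there is a Skolem chain
$(h_\beta\mid\beta<\Theta)$ such that the sets $D_\beta=h_\beta[\rho^{<\omega}]$
cover $\bar\kappa$. For large $j$, the ordinal $\pi^{-1}(\kappa_j^+)>\rho$ is
regular in $\cQ$ and has cofinality $\delta^+$. Each $D_\beta$ is bounded in it,
so $\cf(\Theta)=\delta^+$. Hence one $D_\beta$ contains all the $\pi^{-1}(g(j))$.
For each $i$, the set $\pi(D_\beta\cap\pi^{-1}(\kappa_i))\in L^n[A]$ then has size
at most $|\pi(\rho)|$ and contains $g(j)$ for all $j\in S\cap i$. This contradicts
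the choice of $S$ and $g$. \done{Lemma \ref{local}}

\begin{lemma}\label{stable}
If no $L^n[A]$ covers, then there is a $W$ as in Theorem \ref{heart}.
\end{lemma}

\pf For sufficiently large successor cardinals $\gamma<\kappa$ put
$W_\gamma=\Phi(H_\gamma,X)$, computed in $V$. Fix such a
$\gamma=\beta^+>2^{\aleph_1}$. Build a continuous chain $(Z_\xi\mid\xi<\gamma)$ of
elementary submodels of $H_\chi$ of size $\beta$, containing $\beta+1$ and $X$.
Along with it choose sets $A_\xi\subseteq\beta$ coding $Z_\xi\cap H_\gamma$, in
such a way that $(A_{\xi'}\mid\xi'\le\xi)\in Z_{\xi+1}$. Let
$Z=\bigcup_\xi Z_\xi$, and let $A\subseteq\gamma$ be the concatenation of the
$A_\xi$. Let $N=L^n[A]|\tau$, with $\tau$ as in Lemma \ref{local}. So $N$ is a
model of {\sf ZFC} closed under $M_n^\#$.

We have $H_\gamma^N=Z\cap H_\gamma$. The inclusion $\supseteq$ holds by decoding.
Conversely, by condensation each bounded subset of $\gamma$ in $N$ lies in a level
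of height less than $\gamma$ of the hierarchy over a proper initial segment of
$A$. Such a level is an element, and hence a subset, of $Z$.

Thus $H_\gamma^N\prec H_\gamma$. As $2^{\aleph_1}<\gamma$, the iterability of a
countable premouse, and hence being a mouse, is first order over $H_\gamma$. So
the hypothesis of Fact \ref{K} holds in $N$.

Let $\gamma'\le\gamma$ be a sufficiently large successor cardinal. The collapse of
$Z$ sends $H_{\gamma'}$ to $H_{\gamma'}^N$. By Fact \ref{K}(c) it therefore sends
$W_{\gamma'}$ to $K(X)^N|\gamma'$. Hence $W_{\gamma'}$ is a premouse of height
$\gamma'$, and the collapse does not move it. That is,
$W_{\gamma'}=K(X)^N|\gamma'$.

It follows that the $W_\gamma$ are initial segments of one another. Let $W$ be
their union. Below $\gamma$, clauses (a) and (b) of Fact \ref{K} are statements
about elements of $H_\gamma^N$, so they pass from $N$ to $V$.
\done{Lemma \ref{stable}}

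\section{The proofs of the main theorems.}

{\sc Proof} of Theorem \ref{cover}. Suppose first that $X^\#=M_0^\#(X)$ does not
exist for some bounded $X\subseteq\kappa$. By Jensen's covering lemma \cite{DJ},
the range of any $g\in\prod_{j\in S}\kappa_j^+$ is contained in a set $D\in L[X]$
of size less than $\kappa$. The constant functions with value $D\cap\kappa_i$ show
that $L_\kappa[X]$ covers.

Otherwise let $n$ be least such that $M_{n+1}^\#(X)$ fails to exist for some
bounded $X\subseteq\kappa$. Then Section 3 applies. Either some $L^n[A]$ covers,
or Lemma \ref{stable} gives a premouse $W$ which covers by Theorem \ref{heart}.
\done{Theorem \ref{cover}}

{\sc Proof} of Theorems \ref{main1} and \ref{main2}. If the conclusion fails, then
by Theorem \ref{cover} some premouse of height $\kappa$ over a bounded subset of
$\kappa$ covers. This contradicts Lemma \ref{pcf1} in the first case and Lemma
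\ref{pcf2} in the second. \done{Theorems \ref{main1} and \ref{main2}}

\begin{thebibliography}{99}\small

\bibitem{AM} U.~Abraham and M.~Magidor, {\it Cardinal arithmetic}, in: Handbook of
Set Theory, Springer, 2010, 1149--1227.

\bibitem{Ad} D.~Adolf, {\it Projective determinacy from long Chang's Conjecture},
arXiv:2112.08056.

\bibitem{DJ} K.~Devlin and R.~Jensen, {\it Marginalia to a theorem of Silver},
Lecture Notes in Math.~499, Springer, 1975, 115--142.

\bibitem{FMS} M.~Foreman, M.~Magidor, and R.~Schindler, {\it The consistency
strength of successive cardinals with the tree property}, J.~Symbolic Logic 66
(2001), 1837--1847.

\bibitem{GM} M.~Gitik and W.~Mitchell, {\it Indiscernible sequences for extenders,
and the singular cardinal hypothesis}, Ann.~Pure Appl.~Logic 82 (1996), 273--316.

\bibitem{GSS} M.~Gitik, R.~Schindler, and S.~Shelah, {\it Pcf theory and Woodin
cardinals}, in: Logic Colloquium '02, Lecture Notes in Logic 27, 2006;
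arXiv:math/0211433.

\bibitem{JSSS} R.~Jensen, E.~Schimmerling, R.~Schindler, and J.~Steel,
{\it Stacking mice}, J.~Symbolic Logic 74 (2009), 315--335.

\bibitem{JS} R.~Jensen and J.~Steel, {\it $K$ without the measurable}, J.~Symbolic
Logic 78 (2013), 708--734.

\bibitem{MaSt} D.~Martin and J.~Steel, {\it Iteration trees}, J.~Amer.~Math.~Soc.~7
(1994), 1--73.

\bibitem{Mi} W.~Mitchell, {\it J\'onsson cardinals, Erd\H{o}s cardinals, and the
core model}, J.~Symbolic Logic 64 (1999), 1065--1086.

\bibitem{MS} W.~Mitchell and E.~Schimmerling, {\it Weak covering without countable
closure}, Math.~Res.~Lett.~2 (1995), 595--609.

\bibitem{MSS} W.~Mitchell, E.~Schimmerling, and J.~Steel, {\it The covering lemma
up to a Woodin cardinal}, Ann.~Pure Appl.~Logic 84 (1997), 219--255.

\bibitem{FSIT} W.~Mitchell and J.~Steel, {\it Fine Structure and Iteration Trees},
Lecture Notes in Logic 3, Springer, 1994.

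\bibitem{SS} E.~Schimmerling and J.~Steel, {\it The maximality of the core model},
Trans.~Amer.~Math.~Soc.~351 (1999), 3119--3141.

\bibitem{SW} E.~Schimmerling and W.~H.~Woodin, {\it The Jensen covering property},
J.~Symbolic Logic 66 (2001), 1505--1523.

\bibitem{Sch} R.~Schindler, {\it Cardinal arithmetic and Woodin cardinals},
arXiv:math/0203081.

\bibitem{shelah} S.~Shelah, {\it Cardinal Arithmetic}, Oxford University Press,
1994.

\bibitem{silver} J.~Silver, {\it On the singular cardinals problem}, Proceedings
of the ICM (Vancouver, 1974), vol.~1, 265--268.

\bibitem{CMIP} J.~Steel, {\it The Core Model Iterability Problem}, Lecture Notes
in Logic 8, Springer, 1996.

\bibitem{CMMWC} J.~Steel, {\it Core models with more Woodin cardinals},
J.~Symbolic Logic 67 (2002), 1197--1226.

\bibitem{outline} J.~Steel, {\it An outline of inner model theory}, in: Handbook
of Set Theory, Springer, 2010, 1595--1684.

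\bibitem{Ze} M.~Zeman, {\it Inner Models and Large Cardinals}, de Gruyter, 2002.

\end{thebibliography}

\end{document}
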